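\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\newtheorem{mainthm}{Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\tops}{\mathrm{top}}
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}%
\addcontentsline{toc}{section}{\thesection. #1}%
\textbf{\S \thesection. #1}\par\nopagebreak\bigskip}

\begin{document}

\title[An approachability ideal with no maximal set]
{An approachability ideal with no maximal set from a Mahlo cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
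We give a short proof of Krueger's theorem that $I[\omega_2]$ can fail to
have a maximal set modulo clubs. The proof uses a Mahlo cardinal in place of
a greatly Mahlo cardinal, and this hypothesis is optimal. The forcing is a
product of finite trees, tied together by a side condition which does not
refer to the coordinates of the product.
\end{abstract}

\maketitle

\tableofcontents

\begin{center}
\textbf{Introduction}
\end{center}

\bigskip

Suppose that $\vec a = \langle a_\xi : \xi < \omega_2 \rangle$ lists some
countable subsets of $\omega_2$. A limit ordinal $\beta < \omega_2$ is
\emph{approachable} with respect to $\vec a$ if it has a cofinal subset of
order type $\cf(\beta)$ whose proper initial segments all appear in
$\{ a_\xi : \xi < \beta \}$. Write $S_{\vec a}$ for the set of such $\beta$.
The sets $S_{\vec a}$ and the nonstationary sets together generate Shelah's
approachability ideal $I[\omega_2]$ (\cite{shelah1}, \cite{shelah2}). A member
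$S$ of this ideal is \emph{maximal modulo clubs} if $T \setminus S$ is
nonstationary for every $T \in I[\omega_2]$.

When $2^\omega \le \omega_2$, a list of all countable subsets of $\omega_2$
yields a maximal set. Shelah \cite{shelah2} asked whether one exists without
any assumption on cardinal arithmetic. Mitchell \cite{mitchell} returned to the
question after constructing a model in which $I[\omega_2]$ contains no
stationary set of ordinals of cofinality $\omega_1$; other constructions of such
a model appear in \cite{gk} and \cite{mv}. Krueger \cite{krueger} answered it by
forcing, from a greatly Mahlo cardinal, that there is no maximal set. We give a
simpler proof of Krueger's theorem, which also determines the consistency
strength of its conclusion.

\begin{mainthm}\label{main}
The following statements are equiconsistent over \textsf{ZFC}:
\begin{enumerate}
\item there is a Mahlo cardinal;
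\item no member of $I[\omega_2]$ is maximal modulo clubs.
\end{enumerate}
\end{mainthm}

Since greatly Mahlo cardinals are Mahlo, this contains the theorem of
\cite{krueger}. The overall plan is Krueger's. A cardinal $\kappa$ is collapsed
to $\omega_2$ with finite conditions, while $\kappa^+$ many almost disjoint
stationary sets $S_i$ are placed in $I[\omega_2]$ so independently that no one
sequence $\vec a$ serves for all of them. We now describe the three parts of the
paper, and how they differ from the earlier work.

Part 1 introduces the side conditions. The use of models as side conditions is
due to Todor\v{c}evi\'{c} \cite{todorcevic}. Ours are a stripped-down form of
those of Friedman \cite{friedman} and Mitchell \cite{mitchell}, and of Krueger's
adequate sets \cite{adequate}; compare also Neeman \cite{neeman}. All of the
models are subsets of $V_\kappa$, and the few facts needed about them are proved
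directly.

Part 2 treats the objects which make a single set approachable. In
\cite{krueger} these are finite pieces of a partial square sequence. Partial
squares are more than the theorem requires, and we add only a tree with a branch
cofinal in each $\beta \in S_i$. Its nodes are labeled by countable models. We
keep Krueger's rule that a side model containing $\beta$ must leave its trace on
the branch below $\beta$. However, branches need not be closed, and a label may
be used repeatedly. This eliminates the remainder points of \cite{krueger} and
the component of the conditions which ensures closure. Two trees can then be
amalgamated by overwriting one finite function with another.

Part 3 combines $\kappa^+$ many trees. For this step \cite{krueger} uses
submodels of $H(\kappa^+)$, whose intersections are controlled by means of
$\Box_\kappa$ and the theory developed in \cite{mitchell} and \cite{gk}. Here
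every side model constrains every coordinate, so no such theory is needed. The
cost is that a condition can restrict what happens inside a model through
coordinates which the model does not contain. We deal with this by copying those
coordinates to unused ones inside the model. The resulting forcing has the
required chain condition at every inaccessible level, which is why a Mahlo
cardinal is enough. The final argument adapts the proofs of the approximation
property in \cite{mitchell} and \cite{krueger}, but it takes place in the ground
model and involves no quotient forcing. No result of these papers is assumed.

\part{Background}

\sect{Preliminaries}

We use the basic facts about proper forcing and chain conditions, as found in
\cite{jech}. In particular, a proper forcing preserves the property of having
uncountable cofinality, and for regular uncountable $\kappa$, a $\kappa$-c.c.\
forcing preserves the regularity of $\kappa$ and its stationary subsets.
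Inaccessible means strongly inaccessible, and $V_\beta$ is always computed in the
ground model. Two classical theorems of Jensen will be quoted in
Section~\ref{sec:result}.

\begin{notation}
Fix an inaccessible cardinal $\kappa$ and a structure
$\mathcal A = (V_\kappa,\in,\lhd)$, where $\lhd$ well-orders $V_\kappa$. Let
$$
\Lambda := \{ \beta < \kappa : \cf(\beta) > \omega, \ V_\beta \prec \mathcal A \}.
$$
Let $\mathcal X$ be the set of countable elementary substructures of
$\mathcal A$, and let $\mathcal Y := \{ V_\beta : \beta \in \Lambda \}$. The
\emph{height} of $Q \in \mathcal X \cup \mathcal Y$ is the ordinal
$\delta_Q := Q \cap \omega_1$. A \emph{cut} of $M \in \mathcal X$ is a set
$M \cap V_\beta$ with $\beta \in \Lambda$.
\end{notation}

The set $\Lambda$ consists of the points of uncountable cofinality in a club
subset of $\kappa$. Each $M \in \mathcal X$ is a cut of itself, and a cut of a
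cut of $M$ is a cut of $M$.

\begin{lemma}\label{cuts}
Let $M \in \mathcal X$.
\begin{enumerate}
\item For $\beta \in \Lambda$, the cut $M \cap V_\beta$ belongs to
$\mathcal X \cap V_\beta$ and has height $\delta_M$.
\item $M$ has countably many cuts.
\item If $M \in Q \in \mathcal X \cup \mathcal Y$, then $M \subseteq Q$,
$\delta_M < \delta_Q$, and all cuts of $M$ are in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\mathcal A$ has definable Skolem functions and
$\cf(\beta) > \omega$. A cut other than $M$ equals $M \cap V_{\rank(x)}$, where
$x$ is an element of $M$ of least rank outside the cut. This gives (2). For (3),
the countability of $M$ and the elementarity of $Q$ give $M \subseteq Q$ and
$\delta_M \in Q$, and then $M \cap V_{\rank(x)} \in Q$ for all $x \in M$.
\end{proof}

\sect{Side conditions}

We close our side conditions under cuts. This allows them to be restricted by
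taking intersections and amalgamated by taking unions.

\begin{definition}\label{side}
A \emph{side condition} is a set $A$, consisting of all cuts of the members of
some finite subset of $\mathcal X$, such that for all $M, N \in A$:
\begin{enumerate}
\item if $\delta_M \le \delta_N$, then $M \cap N$ is a cut of $M$;
\item if $\delta_M < \delta_N$, then $M \cap N \in N$.
\end{enumerate}
\end{definition}

Side conditions are countable. The empty set is a side condition, and so is the
set of cuts of a single model.

\begin{lemma}\label{sideamalg}
Let $A$ be a side condition and $Q \in A \cup \mathcal Y$.
\begin{enumerate}
\item If $M \in A$ and $\delta_M < \delta_Q$, then $M \cap Q$ is a cut of $M$
and belongs to $A \cap Q$.
\item $A \cap Q$ is a side condition.
\item If $B$ is a side condition with $A \cap Q \subseteq B \subseteq Q$, then
$A \cup B$ is a side condition.
\end{enumerate}
\end{lemma}

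\begin{proof}
(1) Use Definition~\ref{side} if $Q \in A$, and Lemma~\ref{cuts}(1) if
$Q \in \mathcal Y$.

(2) Suppose that $A$ consists of the cuts of the members of the finite set $F$.
By (1) and Lemma~\ref{cuts}(3), $A \cap Q$ consists of the cuts of the models
$M \cap Q$, where $M \in F$ and $\delta_M < \delta_Q$. The two requirements on
pairs are inherited from $A$.

(3) Consider $M \in A$ and $K \in B$. Then $K \subseteq Q$ and
$\delta_K < \delta_Q$.

Suppose that $\delta_M < \delta_Q$. By (1), $M' := M \cap Q$ is a cut of $M$
which lies in $B$, and $M \cap K = M' \cap K$. Now $M'$ has the same height as
$M$, its cuts are cuts of $M$, and its elements are elements of $M$. So the
requirements for $M$ and $K$, in either order, follow from those for $M'$ and $K$.

Suppose that $\delta_Q \le \delta_M$. Then $Q \in A$, $\delta_K < \delta_M$, and
$Q \cap M = Q \cap V_\beta$ for some $\beta \in \Lambda$. Thus
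$K \cap M = K \cap V_\beta$ is a cut of $K$. By Lemma~\ref{cuts}, it is an element
of $Q \cap V_\beta$, and hence of $M$.
\end{proof}

\begin{definition}
For a side condition $A$ and $\beta \in \Lambda$, let
$$
A(\beta) := \{ M \cap V_\beta : M \in A, \ \beta \in M \}.
$$
\end{definition}

\begin{lemma}\label{traces}
Let $A$ be a side condition and $\beta \in \Lambda$.
\begin{enumerate}
\item $A(\beta)$ is a finite subset of $V_\beta$, linearly ordered by $\in$.
\item If $\beta \in Q \in A \cup \mathcal Y$, then
$A(\beta) \cap Q = (A \cap Q)(\beta)$.
\item If $\beta \in Q \in A$, then $Q \cap V_\beta$ is the least member of
$A(\beta) \setminus Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M, N \in A$ contain $\beta$, with $\delta_M \le \delta_N$. As $M \cap N$
is a cut of $M$ containing $\beta$, we have
$M \cap V_\beta = M \cap N \cap V_\beta$. If the heights are equal, then
$M \cap V_\beta = N \cap V_\beta$ by symmetry. Otherwise $M \cap N \in N$, and
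$M \cap V_\beta \in N \cap V_\beta$ by Lemma~\ref{cuts}. Finally, only finitely
many heights occur in $A$.

(2) If $\beta \in M \in A$ and $M \cap V_\beta \in Q$, then
$\delta_M < \delta_Q$. So $M \cap Q$ is a cut of $M$ which contains $\beta$ and
lies in $A \cap Q$. It witnesses that $M \cap V_\beta \in (A \cap Q)(\beta)$. The
other inclusion follows from Lemma~\ref{cuts}(3).

(3) A member of $A(\beta)$ is in $Q$ iff it is in $Q \cap V_\beta$, that is, iff
it precedes $Q \cap V_\beta$ in $A(\beta)$.
\end{proof}

\part{A Single Tree}

\sect{Finite trees}

We describe a finite tree with root $0$ by the function which sends each of its
other points to the point immediately below it.

\begin{definition}
A \emph{node} is a pair $x = (M,n) \in \mathcal X \times \omega$, and its
\emph{label} is $\ell(x) := M$. For $\beta \in \Lambda$, let
$\ell(\beta) := V_\beta$. A \emph{tree} is a finite function $t$ such that:
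\begin{enumerate}
\item each member of $\dom(t)$ is a node or an ordinal in $\Lambda$;
\item for each $y \in \dom(t)$, $t(y)$ is either $0$ or a node in
$\dom(t) \cap \ell(y)$.
\end{enumerate}
The \emph{tops} of $t$ are the members of $\tops(t) := \dom(t) \cap \Lambda$.
\end{definition}

For $y \in \dom(t)$, the sequence $t(y), t(t(y)), \ldots$ decreases in rank, and
so ends at $0$. Let $\pred_t(y)$ be the set of its terms. For
$y \notin \dom(t)$, let $\pred_t(y) := \emptyset$. The nodes in $\pred_t(y)$ have
distinct labels, and Lemma~\ref{cuts}(3) shows that
$\pred_t(y) \subseteq \ell(y)$. Tops are never values of $t$, so deleting some
tops from the domain leaves a tree.

\begin{definition}
A tree $u$ \emph{extends} a tree $t$, written $t \sqsubseteq u$, if
$\pred_t(y) \subseteq \pred_u(y)$ for all $y$. A tree $t$ \emph{obeys} a side
condition $A$ if for all $\beta \in \tops(t)$, every member of $A(\beta)$ is the
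label of a node in $\pred_t(\beta)$.
\end{definition}

To verify that $t \sqsubseteq u$, it is enough to check that
$t(y) \in \pred_u(y)$ for all $y \in \dom(t)$.

\begin{definition}
For a tree $t$ and $Q \in \mathcal X \cup \mathcal Y$, let $t|Q$ be the tree with
domain $\dom(t) \cap Q$ which sends $y$ to the first term of
$t(y), t(t(y)), \ldots$ lying in $Q$.
\end{definition}

Thus $t|Q \in Q$, and $\pred_{t|Q}(y) = \pred_t(y) \cap Q$ for $y \in Q$. In
particular, $t|Q$ extends every tree in $Q$ which $t$ extends. If $t$ obeys $A$
and $Q \in A \cup \mathcal Y$, then $t|Q$ obeys $A \cap Q$ by
Lemma~\ref{traces}(2). For $\alpha \in \Lambda$, the tree $t|V_\alpha$ is just
the restriction of the function $t$ to $V_\alpha$.

The second coordinates of nodes serve only to make the following construction
possible.

\begin{definition}
Let $t$ be a tree, and let $n$ be the least natural number which is not the
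second coordinate of a node in $\dom(t)$. Suppose that
$\beta \in \Lambda \setminus \tops(t)$, and that $K_1 \in \cdots \in K_m$ are in
$\mathcal X \cap V_\beta$, where $m \ge 0$. The \emph{new branch} for $\beta$
over $t$ with labels $\{K_1,\ldots,K_m\}$ is the tree
$$
\beta \mapsto (K_m,n) \mapsto \cdots \mapsto (K_1,n) \mapsto 0.
$$
\end{definition}

Its domain is disjoint from $\dom(t)$, so its union with $t$ is a tree.

\sect{Amalgamation}

Throughout this section, $A$ is a side condition, $Q \in A \cup \mathcal Y$, and
$t$ is a tree obeying $A$. Given a tree $u \in Q$ which extends $t|Q$, we
construct a common extension of $t$ and $u$. When $Q$ is countable, the branch of
$u$ below a top $\beta$ will be inserted underneath a node labeled
$Q \cap V_\beta$.

We first define two auxiliary trees $t'$ and $u'$. If $Q \in \mathcal Y$, let
$t' := t$ and $u' := u$. Suppose that $Q \in A$. By Lemma~\ref{traces}(3),
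\begin{equation}\label{sandwich}
Q \cap V_\beta \subseteq K \subseteq V_\beta
\quad \text{whenever $\beta \in \tops(u)$ and $K \in A(\beta) \setminus Q$.}
\tag{$*$}
\end{equation}
Here $K$ determines $\beta$ as the least ordinal in $Q \setminus K$. Hence the
sets $A(\beta) \setminus Q$, for $\beta \in \tops(u)$, are pairwise disjoint. We
may therefore form a tree $t'$ by adding to $t$, for each
$\beta \in \tops(u) \setminus \tops(t)$, the new branch for $\beta$ over $t$ with
labels $A(\beta) \setminus Q$.

For every $\beta \in \tops(u)$, all members of $A(\beta) \setminus Q$ now occur as
labels in $\pred_{t'}(\beta)$. Let $x_\beta$ be the node in $\pred_{t'}(\beta)$
with label $Q \cap V_\beta$. The nodes $x_\beta$ are distinct and lie outside $Q$.
Obtain $u'$ from $u$ by renaming each top $\beta$ as $x_\beta$. That is,
$u'(x_\beta) := u(\beta)$, and $u'(y) := u(y)$ for nodes $y \in \dom(u)$. Since
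$u(\beta) \in Q \cap V_\beta = \ell(x_\beta)$, this is a tree.

\begin{definition}\label{oplus}
Let $t \oplus u$ be the function on $\dom(t') \cup \dom(u')$ which agrees with
$u'$ on $\dom(u')$ and with $t'$ elsewhere.
\end{definition}

\begin{proposition}\label{treeamalg}
Let $B$ be a side condition with $A \cap Q \subseteq B \subseteq Q$, and let
$u \in Q$ be a tree which extends $t|Q$ and obeys $B$. Then $t \oplus u$ is a tree
which extends $t$ and $u$ and obeys $A \cup B$. Its set of tops is
$\tops(t) \cup \tops(u)$.
\end{proposition}

\begin{proof}
Let $w := t \oplus u$. As $t'$ and $u'$ are trees, so is $w$, and its tops are as
stated. For $y \in \dom(u')$ we have $\pred_w(y) = \pred_{u'}(y)$.

We check that $t'(y) \in \pred_w(y)$ for each $y \in \dom(t')$. If
$y \notin \dom(u')$, then $t'(y) = w(y)$. Suppose that $y \in \dom(u') \cap Q$.
Then either $y$ is a node or $Q \in \mathcal Y$, so $y \in \dom(t)$ and
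$\ell(y) \subseteq Q$. Hence
$$
t'(y) = (t|Q)(y) \in \pred_u(y) = \pred_w(y).
$$
In the remaining case, $Q \in A$ and $y = x_\beta$ for some $\beta \in \tops(u)$.
If $\beta \notin \tops(t)$, then $t'(y) = 0$. Otherwise
$$
t'(y) \in \pred_t(\beta) \cap Q \subseteq \pred_u(\beta) = \pred_w(y).
$$
Thus $t \sqsubseteq t' \sqsubseteq w$. Also $u \sqsubseteq w$, because
$u' \subseteq w$ and, for each renamed top $\beta$,
$\pred_u(\beta) = \pred_w(x_\beta) \subseteq \pred_w(\beta)$.

To see that $w$ obeys $A \cup B$, let $\beta \in \tops(w)$. If $\beta \notin Q$,
then $\beta \in \tops(t)$ and $B(\beta) = \emptyset$, so the required labels occur
in $\pred_t(\beta)$. If $\beta \in Q$, then $\beta \in \tops(u)$, and by
Lemma~\ref{traces}(2),
$$
(A \cup B)(\beta) = B(\beta) \cup (A(\beta) \setminus Q).
$$
The labels in the first set occur in $\pred_u(\beta)$. The second set is empty
when $Q \in \mathcal Y$, and its members occur as labels in $\pred_{t'}(\beta)$
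when $Q \in A$.
\end{proof}

The second part of the next lemma takes the place of
\cite[Proposition 8.6]{krueger}.

\begin{lemma}\label{local}
Let $\alpha \in \Lambda$, and let $u, v \in Q$ be trees extending $t|Q$.
\begin{enumerate}
\item If $Q = V_\alpha$, then $(t \oplus u)|V_\alpha = u$.
\item Suppose that $\alpha \in Q \in A$, that $u|V_\alpha = v|V_\alpha$, and that
$\alpha$ is a top of neither $u$ nor $v$. Then
$(t \oplus u)|V_\alpha = (t \oplus v)|V_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because
$\dom(t) \cap V_\alpha \subseteq \dom(u) \subseteq V_\alpha$.

(2) Let $\beta \in \tops(u)$. If $\beta < \alpha$, then $\beta$, $x_\beta$, and
the nodes of any new branch added for $\beta$ are all in $V_\alpha$. If
$\beta > \alpha$, then none of them is in $V_\alpha$, since by \eqref{sandwich}
the labels involved contain $\alpha$. So, with $A$, $Q$, and $t$ fixed, both
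$t'|V_\alpha$ and $u'|V_\alpha$ are determined by $u|V_\alpha$. These two functions
determine $(t \oplus u)|V_\alpha$. The same computation applies to $v$.
\end{proof}

\part{Combining Trees}

\sect{The product forcing}

We now define the forcing poset, prove that it is proper and $\kappa$-c.c., and
show that it makes the intended sets approachable.

\begin{notation}
Fix a sequence $\vec S = \langle S_i : i < \kappa^+ \rangle$ of subsets of
$\Lambda$, each stationary in $\kappa$.
\end{notation}

\begin{definition}
A condition in $\p$ is a pair $p = (A^p, \langle t^p_i : i < \kappa^+ \rangle)$
such that:
\begin{enumerate}
\item $A^p$ is a side condition;
\item each $t^p_i$ is a tree which obeys $A^p$, and $\tops(t^p_i) \subseteq S_i$;
\item the set $\supp(p) := \{ i : t^p_i \ne \emptyset \}$ is finite.
\end{enumerate}
Let $q \le p$ if $A^p \subseteq A^q$ and $t^p_i \sqsubseteq t^q_i$ for all $i$.
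\end{definition}

\begin{notation}
Fix a sufficiently large regular cardinal $\theta$, and let $\mathcal H$ be the
structure $(H(\theta),\in)$ with constants for $\mathcal A$, $\vec S$, and $\p$.
A model $X \prec \mathcal H$ is \emph{suitable} for $p \in \p$ if
$X \cap V_\kappa \in A^p \cup \mathcal Y$.
\end{notation}

If $X \prec \mathcal H$, then $X \cap V_\kappa \prec \mathcal A$. If moreover
$q \in X \cap \p$, then the countable sets $A^q$ and $\supp(q)$ are subsets of
$X$, and every $t^q_i$ is in $X \cap V_\kappa$.

A tree $t^p_i$ limits which models can be added to $A^p$, even when $i \notin X$.
So when reflecting $p$ into $X$, we move such a tree to another coordinate instead
of discarding it.

\begin{definition}
Let $X$ be suitable for $p$, and let $Q := X \cap V_\kappa$. Suppose that
$i \mapsto i^*$ is an injection from $\supp(p) \setminus X$ into
$(X \cap \kappa^+) \setminus \supp(p)$ such that
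$\tops(t^p_i|Q) \subseteq S_{i^*}$. Define $\bar p$ by:
\begin{enumerate}
\item $A^{\bar p} := A^p \cap Q$;
\item $t^{\bar p}_i := t^p_i|Q$ for $i \in \supp(p) \cap X$;
\item $t^{\bar p}_{i^*} := t^p_i|Q$ for $i \in \supp(p) \setminus X$;
\item all other trees of $\bar p$ are empty.
\end{enumerate}
We call $\bar p$, together with the injection, a \emph{copy} of $p$ in $X$. The
copy \emph{respects} a set $Z \subseteq \kappa^+$ if
$i \in Z \Leftrightarrow i^* \in Z$ for all $i \in \supp(p) \setminus X$.
\end{definition}

\begin{lemma}\label{copies}
Let $X$ be suitable for $p$.
\begin{enumerate}
\item For each $Z \subseteq \kappa^+$ in $X$, some copy of $p$ in $X$ respects $Z$.
\item Every copy $\bar p$ of $p$ in $X$ belongs to $X \cap \p$, and if
$p \le p_0 \in X$, then $\bar p \le p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We need finitely many distinct indices $j < \kappa^+$ outside
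$\supp(p) \cap X$. For each of them, it is prescribed whether $j \in Z$, and $S_j$
must include a prescribed finite subset of $Q$. All parameters of this requirement
are in $X$, and the members of $\supp(p) \setminus X$ satisfy it. By elementarity,
it is satisfied by indices in $X$.

(2) By Lemma~\ref{sideamalg}(2), $A^p \cap Q$ is a side condition. It consists of
the cuts of finitely many members of $Q$, so it is in $X$. The trees $t^p_i|Q$
obey it and are in $X$, so $\bar p \in X \cap \p$. If $p \le p_0 \in X$, then
$A^{p_0} \subseteq A^p \cap Q$, $\supp(p_0) \subseteq \supp(p) \cap X$, and
$t^{p_0}_i \sqsubseteq t^p_i|Q$ for all $i$.
\end{proof}

\begin{definition}\label{condoplus}
Let $\bar p$ be a copy of $p$ in $X$, and let $q \le \bar p$ be in $X$. Define
trees $u^q_i$, for $i < \kappa^+$, as follows:
\begin{enumerate}
\item if $i \in X$, then $u^q_i := t^q_i$;
\item if $i \in \supp(p) \setminus X$, then $u^q_i$ is $t^q_{i^*}$ with the tops
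outside $S_i$ deleted;
\item otherwise, $u^q_i := \emptyset$.
\end{enumerate}
Let
$$
p \oplus q := (A^p \cup A^q, \langle t^p_i \oplus u^q_i : i < \kappa^+ \rangle),
$$
where Definition~\ref{oplus} is applied with $A = A^p$ and $Q = X \cap V_\kappa$.
\end{definition}

\begin{proposition}\label{amalg}
In this situation, $p \oplus q$ is a condition below $p$ and $q$.
\end{proposition}

\begin{proof}
We have $A^p \cap Q \subseteq A^q \subseteq Q$, so $A^p \cup A^q$ is a side
condition by Lemma~\ref{sideamalg}(3). Each $u^q_i$ belongs to $Q$, obeys $A^q$,
and has its tops in $S_i$. It also extends $t^p_i|Q$, since $q \le \bar p$ and no
top of $t^p_i|Q$ is deleted in case (2). So Proposition~\ref{treeamalg} applies at
every coordinate. As $\emptyset \oplus \emptyset = \emptyset$, the support is
finite. Hence $p \oplus q$ is a condition below $p$. It is below $q$ because
$\supp(q) \subseteq X$.
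\end{proof}

\begin{corollary}\label{proper}
If $X \prec \mathcal H$ is countable and $q \in X \cap \p$, then there is
$r \le q$ with $X \cap V_\kappa \in A^r$. Moreover, $\p$ is proper.
\end{corollary}

\begin{proof}
Let $p$ have empty support, with $A^p$ the set of cuts of $X \cap V_\kappa$. None
of these cuts is in $X$, so the copy of $p$ in $X$ is the trivial condition. Take
$r := p \oplus q$.

Let $D \in X$ be dense and let $s \le r$. Then $X$ is suitable for $s$. A copy of
$s$ in $X$ has an extension in $D \cap X$, and this extension is compatible with
$s$ by Proposition~\ref{amalg}. So $r$ is $X$-generic.
\end{proof}

\begin{corollary}\label{cc}
Suppose that $P \preceq \mathcal H$ and $P \cap V_\kappa = V_\alpha$, where
$\alpha \le \kappa$ is inaccessible. Then $P \cap \p$ is $\alpha$-c.c. In
particular, $\p$ is $\kappa$-c.c.
\end{corollary}

\begin{proof}
Let $D$ be a maximal antichain of $P \cap \p$. Using the inaccessibility of
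$\alpha$, choose an increasing chain $\langle X_\nu : \nu < \omega_1 \rangle$ of
elementary substructures of $(P,D)$ of size less than $\alpha$, and ordinals
$\gamma_\nu < \alpha$, such that $X_\nu \cap V_\kappa \subseteq V_{\gamma_\nu}$
and $V_{\gamma_\nu+1} \subseteq X_{\nu+1}$. The union $X$ has size less than
$\alpha$, and $X \cap V_\kappa \in \mathcal Y$. So $X$ is suitable for every
condition.

Let $p \in D$, and let $\bar p$ be a copy of $p$ in $X$. By elementarity, there
are $d \in D \cap X$ and $q \in X$ with $q \le \bar p, d$. By
Proposition~\ref{amalg}, $p$ and $d$ are compatible in $\p$, and hence in
$P \cap \p$. So $p = d$. This shows that $D \subseteq X$. For the last assertion,
take $P = H(\theta)$.
\end{proof}

\begin{proposition}\label{inideal}
The forcing poset $\p$ forces that $\kappa = \omega_2$, and that each $S_i$ is a
stationary member of $I[\omega_2]$.
\end{proposition}

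\begin{proof}
Fix $i < \kappa^+$ and a generic filter $G$. For any $y$, let
$$
b_y := \bigcup_{p \in G} \pred_{t^p_i}(y), \qquad
c_y := \{ \rank(x) : x \in b_y \}.
$$
Then $c_0 = \emptyset$, and $c_x$ is countable for every node $x$, since
$b_x \subseteq \ell(x)$. Let $\beta \in S_i$. Then $b_\beta \subseteq V_\beta$.
The members of $b_\beta$ have distinct ranks, and
$$
c_\beta \cap \rank(x) = c_x \quad \text{for all } x \in b_\beta,
$$
because $G$ is directed and the corresponding statements hold in every finite tree.

We claim that each $\gamma < \beta$ belongs to the label of a node in $b_\beta$.
Given $p \in \p$, there is $q \le p$ with $\beta \in \tops(t^q_i)$: if necessary,
add the new branch for $\beta$ over $t^p_i$ with labels $A^p(\beta)$. By
Corollary~\ref{proper}, there are $r \le q$ and $M \in A^r$ with
$\beta,\gamma \in M$. Then $M \cap V_\beta$ labels a node in
$\pred_{t^r_i}(\beta)$. The claim follows by density.

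Thus $c_\beta$ is cofinal in $\beta$, and each of its proper initial segments is a
countable set $c_x$ with $x \in V_\beta$. By properness $\beta$ still has
uncountable cofinality, so $c_\beta$ has order type $\omega_1 = \cf(\beta)$. The
claim now shows that $\beta$ is covered by $\omega_1$ many countable sets. Since
$S_i$ is unbounded in $\kappa$ and $\p$ is $\kappa$-c.c., $\kappa = \omega_2$ in
$V[G]$. The chain condition also keeps $S_i$ stationary.

In $V$, let $\langle z_\xi : \xi < \kappa \rangle$ list $0$ and all nodes. For
club many $\beta$, those which lie in $V_\beta$ are listed before stage $\beta$.
Every $\beta \in S_i$ in this club is approachable with respect to
$\langle c_{z_\xi} : \xi < \kappa \rangle$.
\end{proof}

\sect{Failure of approachability}\label{sec:failure}

In this section we show that an inaccessible $\alpha$ is not made approachable by
a sequence whose name lies in a model $P$ of the following kind.

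\begin{notation}\label{P}
Fix $P \prec \mathcal H$ such that $P \cap V_\kappa = V_\alpha$, where
$\alpha < \kappa$ is inaccessible. Let $J := P \cap \kappa^+$, and assume that
$\alpha \notin S_i$ for all $i \in J$. For $p, q \in \p$, write $p \equiv q$ if
$$
A^p \cap V_\alpha = A^q \cap V_\alpha \quad \text{and} \quad
t^p_i|V_\alpha = t^q_i|V_\alpha \ \text{ for all } i \in J.
$$
\end{notation}

Note that $\alpha \in \Lambda$, so $P$ is suitable for every condition. The
equivalence relation $\equiv$ is definable in $\mathcal H$ from $\alpha$ and $J$.
We need three facts about it.

\begin{lemma}\label{agree}
Let $\dot x \in P$ be a name and $\eta_0,\eta_1 < \alpha$. If $r_0 \equiv r_1$ and
$r_k \Vdash \dot x = \eta_k$ for $k < 2$, then $\eta_0 = \eta_1$.
\end{lemma}

\begin{proof}
Let $\bar r_0$ be a copy of $r_0$ in $P$, and let $\bar r_1$ be a copy of $r_1$ in
$P$ which respects $\supp(\bar r_0)$. As $\supp(\bar r_0) \subseteq P$, the
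indices $i^*$ used for $\bar r_1$ avoid $\supp(\bar r_0)$. So for $j$ in both
supports,
$$
t^{\bar r_1}_j = t^{r_1}_j|V_\alpha = t^{r_0}_j|V_\alpha = t^{\bar r_0}_j,
$$
where the last equality holds since the tree is nonempty and hence
$j \in \supp(r_0)$. The two copies also have the same side condition. They are
therefore compatible.

Now $\bar r_k \Vdash \dot x = \eta_k$. Otherwise, by elementarity, some extension
of $\bar r_k$ in $P$ would force $\dot x \ne \eta_k$, and by
Proposition~\ref{amalg} it would be compatible with $r_k$. It follows that
$\eta_0 = \eta_1$.
\end{proof}

\begin{lemma}\label{pair}
For any sequence $\langle p_\nu : \nu < \alpha \rangle$ of conditions, there are
$\mu < \nu < \alpha$, $q_0 \le p_\mu$, and $q_1 \le p_\nu$ such that
$q_0 \equiv q_1$.
\end{lemma}

\begin{proof}
Choose a copy $\bar p_\nu$ of each $p_\nu$ in $P$. By Corollary~\ref{cc}, there
are $\mu < \nu$ and $q \in P$ with $q \le \bar p_\mu, \bar p_\nu$. Let
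$q_0 := p_\mu \oplus q$ and $q_1 := p_\nu \oplus q$. Then
$A^{q_k} \cap V_\alpha = A^q$, and by Lemma~\ref{local}(1),
$t^{q_k}_i|V_\alpha = t^q_i$ for all $i \in J$.
\end{proof}

\begin{lemma}\label{preserve}
Let $X$ be countable and suitable for $p$, with $\alpha \in X$, and let $\bar p$
be a copy of $p$ in $X$ which respects $J$. If $q_0, q_1 \le \bar p$ are in $X$
and $q_0 \equiv q_1$, then $p \oplus q_0 \equiv p \oplus q_1$.
\end{lemma}

\begin{proof}
The side conditions $A^p \cup A^{q_0}$ and $A^p \cup A^{q_1}$ have the same
intersection with $V_\alpha$. Let $i \in J$. In each case of
Definition~\ref{condoplus}, we have $u^{q_0}_i|V_\alpha = u^{q_1}_i|V_\alpha$; in
case (2) this is because $i^* \in J$. Both $u^{q_0}_i$ and $u^{q_1}_i$ have their
tops in $S_i$, so neither has $\alpha$ as a top. Now apply Lemma~\ref{local}(2).
\end{proof}

\begin{thm}\label{notapproach}
Suppose that $\vec{\dot a} = \langle \dot a_\xi : \xi < \kappa \rangle \in P$ is a
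sequence of names for countable subsets of $\kappa$. Then $\p$ forces that
$\alpha \notin S_{\vec{\dot a}}$.
\end{thm}

\begin{proof}
Suppose not. The cofinality of $\alpha$ in the extension is $\omega_1$. So there
are $p_0 \in \p$ and a name $\dot c \in H(\theta)$ such that $p_0$ forces that
$\dot c : \omega_1 \to \alpha$ is increasing and cofinal, and that
$\dot c[\delta] \in \{ \dot a_\xi : \xi < \alpha \}$ for all $\delta < \omega_1$.

Fix a countable $X \prec \mathcal H$ containing $p_0$, $\dot c$, $\alpha$, and $J$
as elements, and let $\delta := X \cap \omega_1$. By Corollary~\ref{proper}, we can
find $p \le p_0$ and $\xi < \alpha$ such that $X$ is suitable for $p$ and
$$
p \Vdash \dot c[\delta] = \dot a_\xi.
$$
By Lemma~\ref{copies}, fix a copy $\bar p$ of $p$ in $X$ which respects $J$. Then
$\bar p \le p_0$.

The ordinals which some extension of $\bar p$ forces into the range of $\dot c$
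are cofinal in $\alpha$. As $\alpha$ is regular and greater than $\omega_1$, there
is $\zeta < \omega_1$ such that extensions of $\bar p$ force $\alpha$ many
different values for $\dot c(\zeta)$. By Lemma~\ref{pair}, the following statement
is true: there are $\zeta < \omega_1$, distinct $\eta_0,\eta_1 < \alpha$, and
$q_0, q_1 \le \bar p$ such that
$$
q_0 \equiv q_1, \qquad q_0 \Vdash \dot c(\zeta) = \eta_0, \qquad
q_1 \Vdash \dot c(\zeta) = \eta_1.
$$
The parameters of this statement are in $X$, so we may choose all of the witnesses
in $X$. In particular, $\zeta < \delta$.

Let $r_k := p \oplus q_k$ for $k < 2$. Then $r_0 \equiv r_1$ by
Lemma~\ref{preserve}. Since $\xi$ and $\zeta$ are in $P$, there is a name
$\dot x \in P$ for the $\zeta$th element of $\dot a_\xi$, taken to be $0$ if there
is no such element. As $r_k$ is below both $p$ and $q_k$, it forces that
$\dot x = \eta_k$. This contradicts Lemma~\ref{agree}.
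\end{proof}

\sect{The consistency result}\label{sec:result}

It remains to choose the sets $S_i$ so that Theorem~\ref{notapproach} applies
often enough.

\begin{thm}\label{nomax}
Suppose that each $S_i$ consists of inaccessible cardinals, and that
$S_i \cap S_j$ is nonstationary whenever $i \ne j$. Then $\p$ forces that no
member of $I[\omega_2]$ is maximal modulo clubs.
\end{thm}

\begin{proof}
Let $G$ be generic, and let $S \in I[\omega_2]$ in $V[G]$. Fix $\vec a$ such that
$S \setminus S_{\vec a}$ is nonstationary. Let $\vec{\dot a} \in H(\theta)$ be a
sequence of names for countable subsets of $\kappa$ which $G$ interprets as
$\vec a$.

In $V$, choose an increasing and continuous chain
$\langle P_\alpha : \alpha < \kappa \rangle$ of elementary substructures of
$\mathcal H$ of size less than $\kappa$, with $\vec{\dot a} \in P_0$ and
$V_\alpha \subseteq P_\alpha$. Its union has size $\kappa$, so we can fix
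$j < \kappa^+$ outside the union. For each $\gamma < \kappa$, choose a club
$C_\gamma \subseteq \kappa$ which is disjoint from $S_i \cap S_j$ for all
$i \in P_\gamma \cap \kappa^+$. Let $C$ be the club of limit ordinals
$\alpha < \kappa$ such that $P_\alpha \cap V_\kappa = V_\alpha$ and
$\alpha \in C_\gamma$ for all $\gamma < \alpha$.

Consider $\alpha \in S_j \cap C$. Each $i \in P_\alpha \cap \kappa^+$ lies in some
$P_\gamma$ with $\gamma < \alpha$, and hence $\alpha \notin S_i$. So $P_\alpha$ is
as in Notation~\ref{P}, and $\alpha \notin S_{\vec a}$ by
Theorem~\ref{notapproach}. By Proposition~\ref{inideal}, $S_j \cap C$ is therefore
a stationary member of $I[\omega_2]$ which is disjoint from $S_{\vec a}$. Thus $S$
is not maximal.
\end{proof}

To finish, we use two theorems of Jensen \cite{jensen}.
\begin{enumerate}
\item[(a)] Assume $V = L$. If $E$ is a stationary subset of a regular uncountable
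cardinal $\kappa$, then $\diamondsuit_\kappa(E)$ holds. That is, there is a
sequence $\langle D_\beta : \beta \in E \rangle$ such that for every
$Z \subseteq \kappa$, the set $\{ \beta \in E : Z \cap \beta = D_\beta \}$ is
stationary.
\item[(b)] If $\omega_2$ is not a Mahlo cardinal in $L$, then $\Box_{\omega_1}$
holds.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa$ be Mahlo. It remains Mahlo in $L$, so we may assume $V = L$. The set
$E$ of inaccessible cardinals in $\Lambda$ is stationary. Take
$\langle D_\beta : \beta \in E \rangle$ as in (a), choose distinct sets
$Z_i \subseteq \kappa$ for $i < \kappa^+$, and let
$$
S_i := \{ \beta \in E : Z_i \cap \beta = D_\beta \}.
$$
These sets are stationary, and any two of them have bounded intersection. By
Theorem~\ref{nomax}, forcing with $\p$ produces a model of statement (2).

Conversely, assume (2). Then $\omega_2 \notin I[\omega_2]$, since otherwise
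$\omega_2$ would be a maximal set. It is a standard fact that $\Box_{\omega_1}$
implies $\omega_2 \in I[\omega_2]$: list the finite subsets of $\omega_2$ and
their unions with the countable members of the square sequence. So
$\Box_{\omega_1}$ fails, and by (b), $\omega_2$ is Mahlo in $L$.
\end{proof}

\end{document}
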